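\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\RRR}{\mathbb R}
\newcommand{\ZZZ}{\mathbb Z}
\newcommand{\NNN}{\mathbb N}
\newcommand{\RU}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A minimal tree-like continuum]{A minimal tree-like continuum and the shapes of minimal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 37B05; Secondary 37B45, 54F50, 55P55}
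\keywords{Minimal space, tree-like continuum, fixed point property, unique ergodicity, direct product, shape.}

\begin{abstract}
We construct a nondegenerate tree-like continuum that admits a minimal, uniquely ergodic homeomorphism. This strengthens the examples of Bellamy and Minc, in which a selfmap of a tree-like continuum has no fixed points and no periodic points, respectively. The system can be chosen so that its direct product with a prescribed minimal system is minimal.

We deduce that minimality puts no restriction on the shape of a continuum: every continuum $K$ is shape equivalent to a continuum of dimension at most $\dim K+1$ that admits a minimal homeomorphism.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}\label{S:intro}

All spaces in this paper are metrizable and all maps are continuous. A dynamical system $(X,T)$, and also the map $T\colon X\to X$, is \emph{minimal} if every forward orbit is dense. A space carrying such a map is a \emph{minimal space}. A \emph{continuum} is a nonempty compact connected space, and it is \emph{nondegenerate} if it has more than one point.

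The problem of determining the compact minimal spaces goes back at least to Gottschalk \cite{Go}. It has been solved in a few classes, such as surfaces \cite{BOT} and almost totally disconnected spaces \cite{BDHSS}. Dirb\'ak, Snoha and \v Spitalsk\'y \cite{DSS} showed how irregular the general answer must be: the square of a minimal continuum need not be minimal. They also found many spaces with enough minimal homeomorphisms to form a minimal direct product with any given minimal system.

For locally nice spaces, the basic obstructions to minimality come from algebraic topology. For instance, a homeomorphism of a compact polyhedron with nonzero Euler characteristic has a periodic point \cite{Fu}. We ask whether any obstruction of this kind survives for general continua, and in particular for one-dimensional ones.

\subsection{Minimal tree-like continua}

The familiar one-dimensional minimal continua are the circle, the solenoids and generalized solenoids, the pseudo-circle \cite{Han} and other cofrontiers \cite{BFO}, the Sierpi\'nski curves on the torus and the Klein bottle, and the rigid continua of \cite{DST,BCO}. Each of them admits an essential map onto the circle.

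At the opposite extreme are the tree-like continua. A \emph{tree} is a finite connected graph without cycles. A continuum is \emph{tree-like} if, for every $\eps>0$, it can be mapped onto a tree with all point inverses of diameter less than $\eps$. The nondegenerate tree-like continua are exactly the one-dimensional continua with the shape of a point. Their dynamics has been studied mainly through fixed points.
\begin{itemize}
\item Arc-like continua \cite{Ham} and hereditarily decomposable tree-like continua \cite{Ma} have the fixed point property. So they are not minimal, unless they are degenerate.
\item Bing asked whether every tree-like continuum has the fixed point property; see \cite{Bi}. Bellamy \cite{Be} gave a counterexample, and further ones were found by Oversteegen and Rogers \cite{OR}.
\item Minc \cite{Mi} constructed a homeomorphism of a tree-like continuum that has no periodic points.
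\end{itemize}

We show that a homeomorphism of a tree-like continuum need not have any nontrivial closed invariant set.

\begin{theoremA}
\leavevmode
\begin{enumerate}
\item There is a nondegenerate tree-like continuum $X$ with a minimal, uniquely ergodic homeomorphism $T$.
\item Given a minimal system $(\Omega,R)$, where $\Omega$ need not be compact, the system $(X,T)$ can be chosen so that $(\Omega\times X,R\times T)$ is minimal.
\end{enumerate}
\end{theoremA}

Apart from Minc's theorem, on which our proof relies, the closest earlier result is due to Deeley, Putnam and Strung \cite{DPS1}. They constructed minimal, uniquely ergodic homeomorphisms of infinite compact spaces with the \v Cech cohomology of a point. Their spaces are obtained from odd-dimensional spheres and have dimension at least two. We are not aware of an earlier one-dimensional example.

In part (2), the continuum $X$ depends on $(\Omega,R)$. A compact space that serves for all $(\Omega,R)$ at once, with only the homeomorphism varying, is called \emph{homeo-product-minimal} in \cite{DSS}.

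\begin{problem}
Is there a nondegenerate homeo-product-minimal tree-like continuum?
\end{problem}

Our construction gives no embedding of $X$ in the plane, so it does not address the plane fixed point problem.

\subsection{Shapes of minimal continua}

Deeley, Putnam and Strung \cite{DPS2} also realized the cohomology and $K$-theory of every finite connected complex by a compact space with a minimal homeomorphism. With Theorem~A we can realize the shape of an arbitrary continuum, at the cost of at most one dimension. We refer to \cite{MS} for shape theory.

\begin{theoremB}
For every continuum $K$ there is a nondegenerate continuum $Y$ such that
\begin{enumerate}
\item $Y$ admits a minimal homeomorphism,
\item $Y$ has the shape of $K$,
\item $\dim Y\le\dim K+1$.
\end{enumerate}
\end{theoremB}

So no condition on \v Cech cohomology, $K$-theory or any other shape invariant is necessary for a continuum to be minimal. For example, some minimal continuum of dimension at most three has the shape of the $2$-sphere. When $K$ is a point, the bound in (3) cannot be improved.

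\begin{problem}
Can one achieve $\dim Y=\dim K$ for every nondegenerate continuum $K$?
\end{problem}

\subsection{The method}

Let $(Z,S)$ be Minc's system. We obtain $X$ as a shift-invariant set of sequences, cut out by countably many conditions on finite blocks. At every stage, $Z$ maps equivariantly into the set of sequences satisfying the conditions imposed so far. This keeps the limit connected.

To get minimality, we change the equivariant map so that a prescribed block appears along every orbit. Such insertions along markers are familiar from symbolic constructions of strictly ergodic systems \cite{Je}. Since $Z$ is connected, here they have to be made continuously. We therefore carry along continuous families of transitions, from one fixed orbit of $Z$ to a variable one. The main observation is that each such family is parametrized by $Z$ itself. It can thus be recorded by attaching finitely many trees to a tree, which creates no cycles.

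The rest of the paper has the following structure. Section~\ref{S:seed} collects the facts on $(Z,S)$ that we need, and Section~\ref{S:rules} introduces the conditions on blocks. Section~\ref{S:forcing} provides the steps leading to minimality and unique ergodicity, and Section~\ref{S:trees} the step leading to tree-likeness. Theorems~A and~B are proved in Sections~\ref{S:A} and~\ref{S:B}.

\section{A tree-like continuum without periodic points}\label{S:seed}

We write $\NNN=\{1,2,\dots\}$. Intervals of times or positions are intervals in $\ZZZ$, and the length of such an interval is its cardinality. Euclidean spaces carry the maximum norm.

We use the following two known theorems. The second one builds on a lemma of Bonatti and Crovisier \cite{BC}.

\begin{theorem}[\cite{Mi}]\label{T:Minc}
There is a tree-like continuum $Z$ with a homeomorphism $S\colon Z\to Z$ that has no periodic points.
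\end{theorem}

\begin{theorem}[{\cite[Theorem~6.1]{Gu}}]\label{T:Gutman}
Let $S$ be a homeomorphism without periodic points of a finite-dimensional compact space. For every $n\in\NNN$ there is an open set $U$ that meets every full orbit and satisfies $U\cap S^jU=\emptyset$ for $0<j\le n$.
\end{theorem}

We fix $(Z,S)$ as in Theorem~\ref{T:Minc} for the rest of the paper. Note that $\dim Z=1$.

\subsection{Auxiliary results}

\begin{lemma}\label{L:factor}
For every map $f\colon Z\to\RRR^p$ and every $\eps>0$ there are a tree $D$ and maps $u\colon Z\to D$ and $\beta\colon D\to\RRR^p$ with $\|f(z)-\beta(u(z))\|<\eps$ for all $z\in Z$.
\end{lemma}

\begin{proof}
Choose $u$ onto a tree $D$ with sufficiently small point inverses. Then $D$ has a finite cover by nonempty open sets $D_i$ such that $f$ oscillates by less than $\eps$ on each $u^{-1}(D_i)$. Pick $z_i\in u^{-1}(D_i)$ and a partition of unity $(\psi_i)$ subordinate to the cover, and put $\beta=\sum_i\psi_if(z_i)$.
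\end{proof}

The next lemma is the one-dimensional case of the general position results in \cite{Ku,Li1}. We include the short proof.

\begin{lemma}\label{L:boundary}
The space $Z$ has a base of open sets, each of whose boundaries meets every full orbit at most once.
\end{lemma}

\begin{proof}
For each $j\in\NNN$, cover $Z$ by finitely many closed sets $B$ with $B\cap S^jB=\emptyset$. For such a pair $(j,B)$, consider the set of maps $f\colon Z\to\RRR$ for which $(f,f\circ S^j)$ does not vanish on $B$. This set is open in the uniform topology. It is also dense. Indeed, since $\dim B\le1$, every map $B\to\RRR^2$ can be approximated by maps omitting the origin \cite[Chapter~VI]{HW}, and by Tietze's theorem $f$ can be perturbed independently on $B$ and on $S^jB$.

By Baire's theorem, a dense set of maps $f$ has the property that $f^{-1}(0)$ meets each full orbit at most once. Take such an $f$ close to a function that equals $1$ at a given point and $-1$ outside a given neighborhood of that point. The sets $\{f>0\}$ obtained in this way form the required base.
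\end{proof}

\subsection{Markers}

We need closed sets whose visiting times imitate those of an arc under a circle rotation. The function $h$ in the following proof comes from Lindenstrauss' topological Rokhlin lemma \cite{Li2}.

\begin{lemma}\label{L:markers}
Let $\mathcal U$ be an open cover of $Z$, let $M\ge2$ be an integer and let $\theta\in(\frac1{2M},\frac1M)$. Put $J=[0,\frac1{3M}]+\ZZZ\subseteq\RRR$. There is $r\in\NNN$ such that, for every $Q\in\NNN$, some closed set $F\subseteq Z$ has the following properties.
\begin{enumerate}
\item[(a)] $F$ is a finite union of pairwise disjoint closed sets, each contained in a member of $\mathcal U$.
\item[(b)] $F\cap S^jF=\emptyset$ for $0<j<M$.
\item[(c)] For every $z\in Z$, every interval of length at most $Q$ splits into at most two intervals $I$ with this property: for some $c\in\RRR$, all but at most $r$ of the times $t\in I$ with $c+t\theta\in J$ satisfy $S^tz\in F$.
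\end{enumerate}
\end{lemma}

\begin{proof}
Cover $Z$ by open sets $V_1,\dots,V_p$ from Lemma~\ref{L:boundary}, each contained in a member of $\mathcal U$, and put $r=p+M$. The union of their boundaries meets each full orbit at most $p$ times. Given $Q$, by compactness this union has an open neighborhood $E$ that meets each orbit segment of length $Q$ at most $p$ times. The sets
\[
V_i\setminus(E\cup V_1\cup\dots\cup V_{i-1}),\qquad i=1,\dots,p,
\]
are closed and pairwise disjoint, and their union is $Z\setminus E$.

Take $U$ from Theorem~\ref{T:Gutman} with $n=Q+M$. By compactness, some closed set $U_0\subseteq U$ meets every orbit segment of some fixed length. Let $\chi\colon Z\to[0,1]$ be a map equal to $0$ on $U_0$ and to $1$ outside $U$, and put
\[
h(z)=\sum_{l\ge1}\ \prod_{i=1}^l\chi(S^{-i}z).
\]
All but finitely many summands vanish identically, so $h$ is continuous. Moreover, $h(Sz)=\chi(z)(1+h(z))$. Hence $h(Sz)=h(z)+1$ for $z\notin U$. Define the closed set
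\[
F=\{z\in Z\setminus E\colon\ \theta h(z)\in J\text{ and }S^jz\notin U\text{ for }0\le j<M\}.
\]

Property (a) holds because $F\subseteq Z\setminus E$. If $z\in F$ and $0<j<M$, then $\theta h(S^jz)=\theta h(z)+j\theta$. The distance from $j\theta$ to $\ZZZ$ exceeds $\frac1{2M}$, so $\theta h(S^jz)\notin J$. This proves (b).

For (c), let $I_0$ be an interval of length at most $Q$. There is at most one $t^*\in I_0+[0,M)$ with $S^{t^*}z\in U$. If there is one, split $I_0$ into the parts $t\le t^*$ and $t>t^*$. On each part, $\theta h(S^tz)=c+t\theta$ with a constant $c$. A time $t$ with $c+t\theta\in J$ can fail to satisfy $S^tz\in F$ only if $S^tz\in E$ or $t^*-M<t\le t^*$. There are at most $r$ such times.
\end{proof}

\section{First observations on flexible rules}\label{S:rules}

We give $(\RRR^d)^\ZZZ$ the product topology and denote the shift by $\sigma$, so that $(\sigma\omega)_j=\omega_{j+1}$. The \emph{block} of $\omega$ of length $\ell$ at position $t$ is $\omega_{[t,t+\ell)}\in(\RRR^d)^\ell$.

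A \emph{rule} is a triple $\RU=(d,k,O)$, where $d,k\in\NNN$ and $O$ is a bounded open subset of $(\RRR^d)^k$. A sequence is \emph{admissible} for $\RU$ if all its blocks of length $k$ belong to $O$. The closure of the set of admissible sequences is a compact shift-invariant set, denoted by $X(\RU)$.

A rule $\RU'=(d',k',O')$ \emph{refines} $\RU$ if $d'\ge d$ and the projection onto the first $d$ coordinates takes $\RU'$-admissible sequences to $\RU$-admissible ones. For example, we obtain a refinement by requiring in addition that all blocks of some length lie in a given open set.

A \emph{model} of $\RU$ is a map $\Phi\colon Z\to(\RRR^d)^\ZZZ$ with admissible values such that $\Phi\circ S=\sigma\circ\Phi$. Fix a model $\Phi$, a point $y\in Z$ and a finite interval $I$. The sequences that agree with $\Phi(y)$ outside $I$ form a finite-dimensional affine space, and the admissible ones form an open subset of it. We denote by $\CC_y(I)$ the component of $\Phi(y)$ in this open set. It is path-connected, it grows with $I$, and
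\begin{equation}\label{E:shift}
\sigma^t\CC_y(I)=\CC_{S^ty}(I-t).
\end{equation}

\begin{definition}\label{D:flexible}
Let $\Phi$ be a model of $\RU$. A \emph{right switch} of \emph{width} $N\in\NNN$ at $y\in Z$ is a map $G\colon Z\to(\RRR^d)^\ZZZ$ with admissible values such that
\begin{enumerate}
\item[(i)] for every $z\in Z$, the sequence $G(z)$ agrees with $\Phi(y)$ on $(-\infty,-N)$ and with $\Phi(z)$ on $(N,\infty)$;
\item[(ii)] $G(y)\in\CC_y([-N,N])$.
\end{enumerate}
A \emph{left switch} is defined by interchanging the two half-lines in (i). The rule $\RU$ is \emph{flexible} if it has a model with a right switch and a left switch at every point of $Z$.
\end{definition}

No continuity in $y$ is required. A switch of width $N$ is also a switch of every larger width. When the arguments for the two kinds of switches are symmetric, we give only the one for right switches.

\begin{lemma}\label{L:stable}
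If a model has a right (left) switch of width $N$ at $y$, then it has one at every point sufficiently close to $y$.
\end{lemma}

\begin{proof}
Let $G$ be a right switch at $y$. For $y'\in Z$, let $G'(z)$ agree with $\Phi(y')$ on $(-\infty,-N)$ and with $G(z)$ on $[-N,\infty)$. To see that $G'(z)$ is admissible, we need only check the blocks of length $k$ that meet both half-lines. They occupy finitely many positions. The blocks of the sequences $G(z)$, $z\in Z$, at these positions form a compact subset of $O$. So all the sequences $G'(z)$ are admissible when $y'$ is close to $y$.

Let $\Phi(y)+\gamma(s)$, $s\in[0,1]$, be a path in $\CC_y([-N,N])$ from $\Phi(y)$ to $G(y)$. The sequence $e=G'(y')-\Phi(y')-\gamma(1)$ vanishes outside $[-N,N]$ and tends to zero as $y'\to y$. By compactness again, for $y'$ close to $y$ the path $\Phi(y')+\gamma(s)+se$ consists of admissible sequences. It shows that $G'(y')\in\CC_{y'}([-N,N])$.
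\end{proof}

Since $Z$ is compact, all the switches of a flexible rule can be taken of one width $N$. With every flexible rule we fix a model $\Phi$, such a number $N$, switches of width $N$, and paths that verify (ii). The values of $\Phi$, the values of these switches and the sequences on these paths are called \emph{witnesses}. If we add to a flexible rule an open condition on blocks that all witnesses satisfy, then the resulting rule is again flexible.

A block $w$ of length $\ell$ is \emph{$L$-insertable} if there is an interval $I\supseteq[0,\ell)$ of length $L$ such that, for every $y\in Z$, some member of $\CC_y(I)$ has the block $w$ at position $0$.

\begin{lemma}\label{L:insert}
Let $\RU=(d,k,O)$ be a flexible rule.
\begin{enumerate}
\item[(a)] Every block of length $\ell\ge k$ of a value of $\Phi$ is $(\ell+4N+2)$-insertable.
\item[(b)] Every block of a witness is $L$-insertable for some $L$.
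\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1st step.} We join two switches.

Fix $y\in Z$ and an integer $p\ge2N+k$. Let $G$ be the right switch at $y$ and $H$ the left switch at $S^py$. For $z\in Z$, let $C(z)$ agree with $G(z)$ on $(-\infty,p-N)$ and with $\sigma^{-p}H(S^pz)$ on $(N,\infty)$. On the overlap, both agree with $\Phi(z)$. Every block of length $k$ lies in one of the two half-lines, so $C(z)$ is admissible. It agrees with $\Phi(y)$ outside $[-N,p+N]$.

The sequence $C(y)$ differs from $\Phi(y)$ only on $[-N,N]$ and on $[p-N,p+N]$, and no block of length $k$ meets both these intervals. Condition (ii) for $G$ and $H$ therefore gives $C(y)\in\CC_y([-N,p+N])$. Since $C$ is continuous and $Z$ is connected,
\begin{equation}\label{E:C}
C(z)\in\CC_y([-N,p+N])\qquad\text{for every }z\in Z.
\end{equation}

\emph{2nd step.} We prove (a).

Take $p=\ell+2N+1$. Then $C(z)$ agrees with $\Phi(z)$ on $[N+1,N+\ell]$, and $[-N,p+N]$ has length $\ell+4N+2$. As $y$ and $z$ are arbitrary, (a) follows from \eqref{E:C} and \eqref{E:shift}.

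\emph{3rd step.} We prove (b).

Let $w$ be a block of a witness. Then $w$ occurs in a member of some set $\CC_y(I_0)$. This is clear for the values of $\Phi$ and for the sequences on the chosen paths. For a value of a right switch it follows from \eqref{E:C} with $p$ large. For a value of the left switch at $y_1$, use \eqref{E:C} with $p$ large and $y=S^{-p}y_1$.

After shifting and enlarging $I_0$, we may assume that this occurrence of $w$ is at position $0$ and lies inside $I_0$. Let $\Phi(y)+\gamma(s)$ be a path in $\CC_y(I_0)$ from $\Phi(y)$ to the member in question, and put $I_1=I_0+[-k,k]$. By (a) and \eqref{E:shift}, there is a finite interval $I\supseteq I_1$ such that, for every $y'\in Z$, some $\omega\in\CC_{y'}(I)$ agrees with $\Phi(y)$ on $I_1$. Each block of length $k$ of $\omega+\gamma(s)$ is a block of $\omega$ or of $\Phi(y)+\gamma(s)$. Hence $\omega+\gamma(1)$ belongs to $\CC_{y'}(I)$, and it has the block $w$ at position $0$.
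\end{proof}

\section{Towards Theorem~A: Visits and averages}\label{S:forcing}

For a set $V\subseteq(\RRR^d)^\ell$, a block that belongs to $V$ is called a \emph{$V$-block}. For an infinite set $A\subseteq\NNN$, let $A[n]$ consist of the $n$ smallest elements of $A$. The following proposition is the only place where we use that $S$ has no periodic points, apart from the choice of the initial rule in Section~\ref{S:A}.

\begin{proposition}\label{P:forcing}
Let $\RU=(d,k,O)$ be a flexible rule, $V$ an open neighborhood of an $L$-insertable block, and $A\subseteq\NNN$ an infinite set. Put $M=L+k$. For every sufficiently large $n$, adding the following condition to $\RU$ gives a flexible rule:
\begin{enumerate}
\item[$(*)$] for every $i\in\ZZZ$, there are at least $n/(4M)$ pairwise nonoverlapping $V$-blocks at positions belonging to $i+A[n]$.
\end{enumerate}
\end{proposition}

\begin{proof}
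Condition $(*)$ says that all blocks of a certain length lie in a certain open set. So it suffices to construct a new model of $\RU$, with switches, such that all the new witnesses satisfy $(*)$.

\emph{1st step.} We choose the insertions and the markers.

Let $I$ be the interval of length $L$ from the definition of insertability; note that $0\in I$. For $y\in Z$, choose a path $\Phi(y)+\gamma_y(s)$ in $\CC_y(I)$ from $\Phi(y)$ to a sequence with a $V$-block at position $0$. There is an open neighborhood $U_y$ of $y$ such that, for each $z\in U_y$, all the sequences $\Phi(z)+\gamma_y(s)$ are admissible and $\Phi(z)+\gamma_y(1)$ has a $V$-block at position $0$.

By Weyl's theorem \cite[Chapter~1, Theorem~4.1]{KN}, there is $\theta\in(\frac1{2M},\frac1M)$ such that the increasing sequence $(a\theta)_{a\in A}$ is uniformly distributed modulo $1$. Let $J$ and $r$ be given by Lemma~\ref{L:markers} for the cover $\{U_y\}$. They do not depend on $n$. Given $n$, take the set $F$ from that lemma with $Q=\max A[n]$.

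Write $F$ as a finite disjoint union of closed sets $F_l\subseteq U_{y_l}$. Choose pairwise disjoint open sets $W_l$ with $F_l\subseteq W_l\subseteq U_{y_l}$, so small that their union $W$ satisfies $W\cap S^jW=\emptyset$ for $0<j<M$. Let $\lambda_l\colon Z\to[0,1]$ be a map equal to $1$ on $F_l$ and to $0$ outside $W_l$. For $t\in\ZZZ$, $z\in Z$ and $s\in[0,1]$, put
\[
\Delta_t(z,s)=\sum_l\sigma^{-t}\gamma_{y_l}\bigl(s\lambda_l(S^tz)\bigr).
\]
This sequence vanishes outside $t+I\subseteq(t-L,t+L)$, and it is zero unless $S^tz\in W$.

\emph{2nd step.} We define the new model.

For fixed $z$, a block of length $k$ meets at most one of the intervals $t+I$ with $S^tz\in W$. By the choice of the sets $U_y$, the sequence
\begin{equation}\label{E:drag}
\Phi(z)+\sum_{t\in\ZZZ}\Delta_t(z,s_t)
\end{equation}
is therefore admissible for any numbers $s_t\in[0,1]$. It has a $V$-block at every position $t$ with $S^tz\in F$ and $s_t=1$, and these blocks do not overlap. Let $\Phi'(z)$ be the sequence \eqref{E:drag} with all $s_t=1$. The sum is finite in each coordinate, so $\Phi'$ is continuous. It is equivariant because $\sigma\Delta_{t+1}(z,s)=\Delta_t(Sz,s)$. Thus $\Phi'$ is a model of $\RU$.

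\emph{3rd step.} We define the new switches.

Put $t_0=N+M$ and $N'=t_0+L$. Let $G$ be the old right switch at $y$, and set
\[
G'(z)=G(z)+\sum_{t<-t_0}\Delta_t(y,1)+\sum_{t>t_0}\Delta_t(z,1).
\]
A block of length $k$ affected by the first sum lies in $(-\infty,-N)$, where $G(z)$ agrees with $\Phi(y)$. One affected by the second sum lies in $(N,\infty)$, where $G(z)$ agrees with $\Phi(z)$. In both cases it is a block of a sequence of the form \eqref{E:drag}. Hence $G'(z)$ is admissible. It agrees with $\Phi'(y)$ on $(-\infty,-N')$ and with $\Phi'(z)$ on $(N',\infty)$.

We join $\Phi'(y)$ to $G'(y)$ in two moves. First we decrease the parameters $s_t$ with $|t|\le t_0$ from $1$ to $0$. Then we follow, on $[-N,N]$, the old path from $\Phi(y)$ to $G(y)$. Both moves change only the positions in $[-N',N']$, and they pass through admissible sequences for the reasons just given. So $G'$ is a right switch of width $N'$ for $\Phi'$. Left switches are treated symmetrically.

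\emph{4th step.} We verify $(*)$ for the new witnesses.

For each new witness $\omega$ there are points $y_-,y_+\in Z$ with the following property. The sequence $\omega$ has pairwise nonoverlapping $V$-blocks at all $t<-t_0$ with $S^ty_-\in F$ and at all $t>t_0$ with $S^ty_+\in F$.

Fix $i\in\ZZZ$. Split $i+[1,Q]$ into its negative and nonnegative parts, and apply Lemma~\ref{L:markers}(c) to these parts with the points $y_-$ and $y_+$, respectively. This splits $A[n]$ into at most four runs of consecutive elements. For each run there is $c\in\RRR$ such that all but at most $r+2t_0+1$ of its elements $a$ with $c+a\theta\in J$ give one of the above $V$-blocks at position $i+a$.

A uniformly distributed sequence has discrepancy tending to zero \cite[Chapter~2, Theorem~1.1]{KN}, and each run is a difference of two initial segments of $A[n]$. So a run with $n'$ elements contains $n'/(3M)+o(n)$ elements $a$ with $c+a\theta\in J$, uniformly in $c$ and in the run. In total we find at least
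\[
\frac n{3M}-o(n)-4(r+2t_0+1)
\]
blocks, uniformly in $\omega$ and $i$. For large $n$, this exceeds $n/(4M)$.
\end{proof}

\begin{corollary}\label{C:dichotomy}
Let $\RU=(d,k,O)$ be a flexible rule and $A\subseteq\NNN$ an infinite set. Let $B\subseteq V\subseteq(\RRR^d)^\ell$, with $B$ closed and $V$ open. Then $\RU$ has a flexible refinement, with the same $d$, for which one of the following holds.
\begin{enumerate}
\item[(a)] No admissible sequence has a $B$-block.
\item[(b)] There is a finite set $A'\subseteq A$ such that every admissible sequence has a $V$-block at some position in $A'$.
\end{enumerate}
\end{corollary}

\begin{proof}
If no witness has a $B$-block, add to $\RU$ the open condition (a). Otherwise $V$ contains an insertable block by Lemma~\ref{L:insert}(b), and Proposition~\ref{P:forcing} gives (b).
\end{proof}

Let $g\colon(\RRR^d)^\ZZZ\to\RRR$ be a map depending on finitely many coordinates, and let $\RU=(d,k,O)$ be a flexible rule. The integrals of $g$ with respect to the invariant probability measures on $X(\RU)$ fill a compact real interval. We denote its length by $\delta(g,\RU)$.

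\begin{corollary}\label{C:averages}
For every $\eps>0$, the rule $\RU$ has a flexible refinement $\RU'$, with the same $d$, such that $\delta(g,\RU')<\eps$.
\end{corollary}

\begin{proof}
Let $[a,b]$ be the interval of integrals; we may assume $a<b$. It suffices to find $\RU'$ with $\delta(g,\RU')\le\frac{19}{20}(b-a)$, since this step can be repeated.

Fix $\eta>0$. Limits of empirical measures along longer and longer orbit segments are invariant. Hence there is $C_0\ge0$ such that
\begin{equation}\label{E:birk}
(a-\eta)|I|-C_0\le\sum_{j\in I}g(\sigma^j\omega)\le(b+\eta)|I|+C_0
\end{equation}
for all $\omega\in X(\RU)$ and all finite intervals $I$.

Fix $z\in Z$ and a large integer $\ell\ge\max(4N+2+k,C_0/\eta)$. Put $c=\frac1\ell\sum_{j=0}^{\ell-1}g(\sigma^j\Phi(z))$. The function $g$ is bounded on $X(\RU)$ and depends on finitely many coordinates. So, if $\ell$ is large enough, the block $\Phi(z)_{[0,\ell)}$ has an open neighborhood $V$ such that
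\begin{equation}\label{E:word}
\Bigl|\sum_{j=0}^{\ell-1}g(\sigma^j\omega)-c\ell\Bigr|\le\eta\ell
\qquad\text{whenever }\omega\in X(\RU)\text{ and }\omega_{[0,\ell)}\in V.
\end{equation}
By Lemma~\ref{L:insert}(a), Proposition~\ref{P:forcing} applies to $V$ with $M=\ell+4N+2+k\le2\ell$. Use it with $A=\NNN$ and a large $n\ge\ell$, and call the resulting rule $\RU'$.

Put $q=\lceil n/(4M)\rceil$. In an $\RU'$-admissible sequence, every interval of length $n+\ell$ contains $q$ nonoverlapping $V$-blocks. They occupy the fraction $\kappa=q\ell/(n+\ell)\ge\frac1{16}$ of the interval. The rest consists of at most $2q$ intervals, and $2qC_0\le2\eta(n+\ell)$. By \eqref{E:birk} and \eqref{E:word}, the average of $g$ over the whole interval lies within $3\eta$ of $\kappa c+(1-\kappa)[a,b]$. This remains true on the closure $X(\RU')$. Integrating, we get
\[
\delta(g,\RU')\le\tfrac{15}{16}(b-a)+6\eta,
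\]
which is at most $\frac{19}{20}(b-a)$ for small $\eta$.
\end{proof}

\section{Towards Theorem~A: Approximation by trees}\label{S:trees}

We now add a coordinate with values near a tree. Its value at a single position will almost determine a long block of the old coordinates.

\begin{proposition}\label{P:tree}
Let $\RU=(d,k,O)$ be a flexible rule, $m\in\NNN$ and $\eps>0$. There are a tree $D\subseteq(-1,1)^2$, a retraction $\varrho\colon\RRR^2\to D$ and a map $\beta\colon D\to(\RRR^d)^{2m+1}$ such that the following refinement of $\RU$ is flexible. A sequence $(\omega,\tau)\in(\RRR^d\times\RRR^2)^\ZZZ$ is admissible if $\omega$ is $\RU$-admissible and, for all $j\in\ZZZ$,
\begin{equation}\label{E:tree}
\tau_j\in(-1,1)^2\qquad\text{and}\qquad
\bigl\|\omega_{[j-m,j+m]}-\beta(\varrho(\tau_j))\bigr\|<\eps.
\end{equation}
\end{proposition}

\begin{proof}
Write $B_j\omega=\omega_{[j-m,j+m]}$. Every tree embeds in $(-1,1)^2$ and is then a retract of the plane. So every tree $D$ with a map $\beta\colon D\to(\RRR^d)^{2m+1}$ gives a rule $\RU(D,\beta)$ as in the statement. If all $\tau_j$ lie in $D$, then \eqref{E:tree} reduces to $\|B_j\omega-\beta(\tau_j)\|<\eps$. This condition does not depend on the embedding or on the retraction, and it persists when we enlarge $D$ and extend $\beta$.

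\emph{1st step.} We define the model.

Apply Lemma~\ref{L:factor} to $B_0\circ\Phi$. We get a tree $D_*$ and maps $u_*,\beta_*$ with $\|B_0\Phi(z)-\beta_*(u_*(z))\|<\eps$ for all $z$. Put
\[
\Phi'(z)_j=\bigl(\Phi(z)_j,u_*(S^jz)\bigr).
\]
This is a model of $\RU(D,\beta)$ whenever $D\supseteq D_*$ and $\beta$ extends $\beta_*$.

\emph{2nd step.} We construct switches at a given point $y\in Z$.

Let $G$ be the old right switch at $y$, and let $\omega(s)$, $s\in[0,1]$, be the chosen path from $\Phi(y)$ to $G(y)$. Put $N'=N+m$. For each $j\in[-N',N']$, apply Lemma~\ref{L:factor} to $B_j\circ G$. We get a tree $D_j$ and maps $u_j,\beta_j$ with
\[
\|B_jG(z)-\beta_j(u_j(z))\|<\eps\qquad\text{for all }z\in Z.
\]
Take the trees $D_j$ disjoint from each other and from $D_*$. Join $u_*(S^jy)\in D_*$ to $u_j(y)\in D_j$ by a new arc $\alpha_j(s)$, $s\in[0,1]$. The result is a tree. Let $\beta$ be $\beta_*$ on $D_*$ and $\beta_j$ on $D_j$. On the new arcs, put
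\[
\beta(\alpha_j(s))=B_j\omega(s)+(1-s)e_j+se_j',
\]
where
\[
e_j=\beta_*(u_*(S^jy))-B_j\Phi(y),\qquad e_j'=\beta_j(u_j(y))-B_jG(y).
\]
Then $\beta$ is continuous. Since $\|e_j\|<\eps$ and $\|e_j'\|<\eps$,
\begin{equation}\label{E:arc}
\|B_j\omega(s)-\beta(\alpha_j(s))\|<\eps.
\end{equation}

Define $G'(z)=(G(z),\tau(z))$, where
\[
\tau(z)_j=\begin{cases}
u_*(S^jy)&\text{if }j<-N',\\
u_j(z)&\text{if }|j|\le N',\\
u_*(S^jz)&\text{if }j>N'.
\end{cases}
\]
We have $B_jG(z)=B_j\Phi(y)$ for $j<-N'$ and $B_jG(z)=B_j\Phi(z)$ for $j>N'$. So $G'(z)$ is admissible, and $G'$ satisfies condition (i) of Definition~\ref{D:flexible} with width $N'$. For condition (ii), pair $\omega(s)$ with the sequence whose $j$th term is $\alpha_j(s)$ for $|j|\le N'$ and $u_*(S^jy)$ otherwise. This gives a path from $\Phi'(y)$ to $G'(y)$. It consists of admissible sequences by \eqref{E:arc} and because $B_j\omega(s)=B_j\Phi(y)$ for $|j|>N'$.

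Attach further trees to $D_*$ in the same way for the left switch at $y$. We obtain a tree $D^y\supseteq D_*$ and an extension $\beta^y$ of $\beta_*$ such that $\Phi'$ has both switches at $y$ for the rule $\RU(D^y,\beta^y)$.

\emph{3rd step.} We find one tree that works for all points.

By Lemma~\ref{L:stable}, applied to $\RU(D^y,\beta^y)$, the model $\Phi'$ has both switches at every point of a neighborhood $U_y$ of $y$. Apply the retraction onto $D^y$ to the $\RRR^2$-components of these switches and of the paths in (ii). This preserves admissibility and does not change $\Phi'$. So we may assume that all these components lie in $D^y$.

Cover $Z$ by finitely many sets $U_{y_1},\dots,U_{y_p}$, and glue the trees $D^{y_1},\dots,D^{y_p}$ along their common subtree $D_*$. The result $D$ is a tree, and the maps $\beta^{y_i}$ combine into a map $\beta$ on $D$. By the first paragraph of the proof, all the switches we have found are switches for $\RU(D,\beta)$. Hence this rule is flexible.
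\end{proof}

\section{Proof of Theorem~A}\label{S:A}

It is enough to prove the two parts together for a given minimal system $(\Omega,R)$; for part (1) alone, take $\Omega$ to be a point. Fix $v_0\in\Omega$. The space $\Omega$ is separable, so it has a base $\Omega_1,\Omega_2,\dots$ of nonempty open sets, possibly with repetitions. By minimality, the sets
\[
A_i=\{a\in\NNN\colon R^av_0\in\Omega_i\}
\]
are infinite.

\subsection{The construction}

Start with the rule $\RU_0=(1,1,(-1,2))$. Choose $z_0\in Z$ and a map $\phi\colon Z\to[0,1]$ with $\phi(z_0)=0$ and $\phi(Sz_0)=1$. Then $\Phi(z)=(\phi(S^jz))_{j\in\ZZZ}$ is a model. Concatenating the left half of one of its values with the right half of another gives switches, so $\RU_0$ is flexible. The block $(0,1)$ is insertable by Lemma~\ref{L:insert}. Apply Proposition~\ref{P:forcing} with $V=\{(s,s')\colon s'-s>\frac12\}$ and $A=\NNN$. We get a flexible rule $\RU_1$ such that $X(\RU_1)$ contains no constant sequence.

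Given a flexible rule $\RU_n=(d_n,k_n,O_n)$, we obtain a flexible rule $\RU_{n+1}$ by the following finite sequence of refinements.
\begin{enumerate}
\item[(R1)] Cover the set of blocks of length $2n+1$ of members of $X(\RU_n)$ by finitely many closed balls $B$ of radius $1/n$. For each such $B$ and each $i\le n$, apply Corollary~\ref{C:dichotomy} with $A=(A_i-n)\cap\NNN$ and with $V$ the concentric open ball of radius $2/n$.
\item[(R2)] For each monomial $g$ of degree at most $n$ in the real coordinates of $\omega_{[-n,n]}$, apply Corollary~\ref{C:averages} with $\eps=1/n$.
\item[(R3)] Apply Proposition~\ref{P:tree} with $m=n$ and $\eps=1/n$.
\end{enumerate}
Thus $d_{n+1}=d_n+2$. What is achieved in each of these steps remains true, after projection, for all further refinements.

Let $\Sigma=([-1,2]^\NNN)^\ZZZ$. Let $\pi_n\colon\Sigma\to(\RRR^{d_n})^\ZZZ$ keep the first $d_n$ coordinates at every position, and put $P_n\omega=(\pi_n\omega)_{[-n,n]}$. Define
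\[
X=\bigcap_{n=1}^\infty\pi_n^{-1}(X(\RU_n)),\qquad T=\sigma|_X.
\]
The sets in this intersection are nonempty, compact, shift-invariant and decreasing. So $X$ is nonempty and compact, and $T$ is a homeomorphism. By the choice of $\RU_1$, it has no fixed point. Hence $X$ has more than one point.

\subsection{Properties of the limit system}

\emph{1st step.} We show that $T$ and $R\times T$ are minimal.

Fix $\omega,\omega'\in X$ and $i\le n$. The sequence $\pi_{n+1}\omega'$ is a limit of $\RU_{n+1}$-admissible sequences. One of the finitely many balls $B$ in (R1) contains the projected central blocks of infinitely many of them. Then $P_n\omega'\in B$, and alternative (a) of Corollary~\ref{C:dichotomy} cannot hold for $B$. So alternative (b) holds for $B$ and $i$.

The sequence $\pi_{n+1}\omega$ is also a limit of admissible sequences, and the set $A'$ in (b) is finite. Therefore $P_nT^a\omega\in\overline V$ for some $a\in A_i$. It follows that
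\[
\|P_nT^a\omega-P_n\omega'\|\le3/n.
\]
Letting $n\to\infty$, we see that $\{T^a\omega\colon a\in A_i\}$ is dense in $X$ for all $\omega$ and $i$.

So $T$ is minimal, and every point of $\{v_0\}\times X$ has a dense forward orbit under $R\times T$. Since $R$ is minimal and $X$ is compact, the closure of every forward orbit of $R\times T$ meets $\{v_0\}\times X$. Hence $R\times T$ is minimal.

\emph{2nd step.} We show that $T$ is uniquely ergodic.

An invariant probability measure on $X$ projects to one on $X(\RU)$, for every rule $\RU$ used in the construction. By (R2), any two invariant probability measures on $X$ give the same integral to every monomial in the coordinates. By the Stone--Weierstrass theorem, they coincide.

\emph{3rd step.} We show that $X$ is connected.

Let $\Phi_n$ be a model of $\RU_n$. Regard $\Phi_n(Z)$ as a subset of $\Sigma$ by setting the missing coordinates to zero. It is a shift-invariant continuum. A subsequence of these continua converges in the Hausdorff metric to a shift-invariant continuum $X_0\subseteq\Sigma$. For $n'\ge n$ we have $\pi_n\Phi_{n'}(Z)\subseteq X(\RU_n)$, so $X_0\subseteq X$. By minimality, $X_0=X$.

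\emph{4th step.} We show that $X$ is tree-like.

Let $D_n,\varrho_n,\beta_n$ be the tree and the maps obtained in (R3) at stage $n$. For $\omega\in X$, let $f_n(\omega)\in D_n$ be the image under $\varrho_n$ of the last two coordinates of $(\pi_{n+1}\omega)_0$. By \eqref{E:tree} and continuity,
\[
\|P_n\omega-\beta_n(f_n(\omega))\|\le1/n\qquad\text{for all }\omega\in X.
\]
So $f_n(\omega)=f_n(\omega')$ implies $\|P_n\omega-P_n\omega'\|\le2/n$. Thus the diameters of the point inverses of $f_n$ tend to zero uniformly as $n\to\infty$. The image $f_n(X)$ is a subcontinuum of $D_n$, hence a tree. This shows that $X$ is tree-like and completes the proof of Theorem~A.\qed

\section{Other shapes. Proof of Theorem~B}\label{S:B}

Let $(X,T)$ be a system from Theorem~A. We shall multiply $X$ by polyhedra approximating $K$ and then change the bonding maps within their homotopy classes. A subset of a metric space is \emph{$\eta$-dense} if every point lies at distance less than $\eta$ from it.

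The averaging in the next proof is the device of Glasner and Weiss \cite{GW}, which is also used in \cite[Section~4]{DSS}.

\begin{lemma}\label{L:bonding}
Let $p\colon P'\to P$ be a map between compact connected polyhedra. Fix a metric $\rho$ on $X\times P$, a number $\eta>0$ and $m\in\NNN$. There is a map $q\colon X\times P'\to X\times P$, homotopic to $\Id\times p$, such that
\begin{enumerate}
\item[(a)] $q(X\times\{a\})$ is $\eta$-dense for every $a\in P'$;
\item[(b)] $(T^i\times\Id)\circ q\circ(T^j\times\Id)$ and $(T^{i+j}\times\Id)\circ q$ are at uniform distance less than $\eta$ whenever $|i|,|j|\le m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a set $E\subseteq P$ \emph{large} if $X\times E$ is $\eta/2$-dense. For each $a\in P$, choose a path that starts at $a$ and has large image. By the homotopy extension property, it is the track of $a$ under a homotopy of $P$ starting at the identity. By compactness, the tracks of all points near $a$ are large too. Choose finitely many such neighborhoods covering $P$, and run the corresponding homotopies one after another, each one forth and back. We get $\Gamma\colon P\times[0,1]\to P$ with $\Gamma(\cdot,0)=\Id$ and with all tracks large.

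For every $\delta>0$ there is a map $\vartheta\colon X\to[0,1]$ with $|\vartheta\circ T-\vartheta|<\delta$ whose graph is $\delta$-dense in $X\times[0,1]$. To see this, choose a finite $\delta$-dense set of points $(x_l,s_l)$ with the $x_l$ on distinct full orbits. This is possible because nonempty open subsets of $X$ are uncountable. Fix an integer $n>1/\delta$ and a map $\kappa\colon X\to[0,1]$ with $\kappa(T^jx_l)=s_l$ for $0\le j<n$. Then $\vartheta=\frac1n\sum_{j=0}^{n-1}\kappa\circ T^j$ has both properties.

Put $q(x,a)=(x,\Gamma(p(a),\vartheta(x)))$. Replacing $\vartheta$ by $s\vartheta$, $s\in[0,1]$, gives a homotopy from $\Id\times p$ to $q$. If $\delta$ is small enough, then (a) and (b) follow from uniform continuity.
\end{proof}

The proof below uses almost commutative diagrams of inverse sequences, a standard technique going back to \cite{Mio}.

\begin{proof}[Proof of Theorem~B]
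By Freudenthal's theorem \cite[Section~1.13]{En}, $K$ is the inverse limit of compact connected polyhedra $K_n$ with $\dim K_n\le\dim K$ and with bonding maps $p_n\colon K_{n+1}\to K_n$. Put $Y_n=X\times K_n$ and $T_n=T\times\Id_{K_n}$.

\emph{1st step.} We define $Y$.

Let $\rho_1$ be a metric on $Y_1$ and put $m_1=1$. Given $\rho_n$ and $m_n$, take $q_n\colon Y_{n+1}\to Y_n$ from Lemma~\ref{L:bonding}, applied to $p_n$, $\rho_n$, $\eta=2^{-n}$ and $m=m_n$. By part (a) of the lemma, minimality of $T$ and compactness, there is $m_{n+1}>m_n$ such that
\begin{equation}\label{E:dense}
\{q_nT_{n+1}^jv\colon0\le j\le m_{n+1}\}\text{ is $2^{-n}$-dense in $Y_n$ for every }v\in Y_{n+1}.
\end{equation}
Choose a metric $\rho_{n+1}$ on $Y_{n+1}$ for which the three maps $T_n^iq_n$, $|i|\le1$, do not increase distances.

Let $Y$ be the inverse limit of $(Y_n,q_n)$. It is a continuum of dimension at most $\dim K+1$. Since each $q_n$ is homotopic to $\Id\times p_n$, the continuity of shape for compacta \cite[Chapter~I, \S5]{MS} shows that $Y$ has the shape of $X\times K$. As $X$ has the shape of a point, $Y$ has the shape of $K$.

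\emph{2nd step.} We define the homeomorphism.

For $y=(y_n)\in Y$ and $j\in\ZZZ$, put
\[
(F_jy)_n=\lim_{l\to\infty}q_nq_{n+1}\cdots q_{l-1}T_l^jy_l.
\]
By Lemma~\ref{L:bonding}(b), the terms with indices $l$ and $l+1$ are less than $2^{-l}$ apart as soon as $m_l\ge|j|$. So the limit is uniform, $F_j\colon Y\to Y$ is a continuous map, and
\begin{equation}\label{E:close}
\rho_n\bigl((F_jy)_n,T_n^jy_n\bigr)\le2^{1-n}\qquad\text{for }|j|\le m_n.
\end{equation}

Let $|i|\le1$ and $|j|\le m_l$. Apply $T_l^iq_l$ to \eqref{E:close} with $n=l+1$, and use Lemma~\ref{L:bonding}(b) again. This gives
\[
\rho_l\bigl(T_l^i(F_jy)_l,\,T_l^{i+j}y_l\bigr)\le2^{1-l}.
\]
Projecting to $Y_n$ and letting $l\to\infty$, we get $F_iF_j=F_{i+j}$. Since $F_0=\Id$, the map $F_1$ is a homeomorphism and $F_j=F_1^j$ for all $j$.

\emph{3rd step.} We show that $F_1$ is minimal.

Fix $y,y'\in Y$ and $n\in\NNN$. By \eqref{E:dense}, there is $j\in[0,m_{n+1}]$ with $\rho_n(q_nT_{n+1}^jy_{n+1},y_n')<2^{-n}$. Together with \eqref{E:close} for $n+1$, this yields
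\[
\rho_n\bigl((F_1^jy)_n,y_n'\bigr)<2^{1-n}.
\]
The same bound holds in all earlier coordinates, because the bonding maps do not increase distances. So the forward orbit of $y$ is dense.

Finally, the maps $q_n$ constructed in Lemma~\ref{L:bonding} preserve the $X$-coordinate. Hence $(X,T)$ is a factor of $(Y,F_1)$, and $Y$ is nondegenerate.
\end{proof}

\end{document}
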